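\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The arithmetic problem and branchings]
{The arithmetic problem and branchings on fatgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{decorated Teichm\"uller space, simplicial coordinates, branched hyperbolic structures, totally real fields}

\begin{abstract}
Each cell of decorated Teichm\"uller space is parametrized by simplicial coordinates, and Penner's arithmetic problem asks for the lambda lengths as functions of these coordinates. We treat this problem for all punctured surfaces. Every complex solution of the equations turns out to be real. The solutions are counted by certain sets of vertices, called branchings, and they describe branched hyperbolic structures. We write the inverse as a convergent nested square root, find its exact algebraic degree, and determine the finitely many trivalent fatgraphs which admit a finite formula in radicals. The key observation is that the equations have the form of Bethe equations.
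\end{abstract}

\maketitle

\section{Introduction}

Fix an oriented surface $F=F_g^s$ of negative Euler characteristic, with genus $g$ and $s\geq 1$ punctures, and let $k=2g+s-1$ be the rank of its fundamental group.

The decorated Teichm\"uller space $\widetilde{\mathcal T}(F)$ parametrizes complete finite-area hyperbolic structures on $F$ with a horocycle at each puncture. It decomposes into cells indexed by the fatgraph spines of $F$, equivariantly for the mapping class group \cite{BE,Penner87}. The cell of a trivalent fatgraph $G$ carries two systems of coordinates, each assigning a number to every edge $e$. The \emph{lambda lengths} $\lambda_e$ give the Fuchsian group by rational formulae. The \emph{simplicial coordinates}
\begin{equation}\label{simp}
X_e=\frac{\lambda_a^2+\lambda_b^2-\lambda_e^2}{\lambda_a\lambda_b\lambda_e}
+\frac{\lambda_c^2+\lambda_d^2-\lambda_e^2}{\lambda_c\lambda_d\lambda_e},
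\end{equation}
where $a,b$ are the other edges at one end of $e$ and $c,d$ those at the other end, identify the cell with the positive orthant. To pass from the combinatorial model back to hyperbolic geometry, one must answer:

\begin{question}\label{quest}
Given $G$ and positive numbers $X_e$, what are the lambda lengths? In particular, what kind of algebraic functions of the $X_e$ are they, and what kind of numbers are they when the $X_e$ are rational?
\end{question}

Inverting \eqref{simp} is the \emph{arithmetic problem} of Penner \cite{Penner95,Penner04}. Penner and McShane return to it at the end of their study of short curves in a cell \cite{PM}, since it governs how paths in the cell approach the Deligne--Mumford boundary. Existence and uniqueness of a positive solution have several proofs \cite{BE,GuoLuo,Penner87,TYang}, which do not give a formula for it.

We state our answer here for trivalent $G$; the other cells are included in $\S$\ref{heights}. For a set $A$ of vertices, let $\partial A$ be the set of edges with exactly one endpoint in $A$. Call a set $B$ of vertices a \emph{branching} if
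$$|A\cap B|-|A- B|<|\partial A|\quad\text{for every non-empty set $A$ of vertices}.$$
The empty set is a branching. Let $N(G)$ denote the number of branchings of even cardinality.

\begin{theorem}\label{main}
Let $G$ be a trivalent fatgraph spine of $F$.

\smallskip
\noindent{\bf a)} {\rm [Reality]} If all $X_e$ are positive, then every solution of \eqref{simp} in non-zero complex numbers is real. There are exactly $2^kN(G)$ solutions, and up to the signs of the $\lambda_e$ they correspond bijectively to the even branchings. The positive solution corresponds to the empty branching.

\smallskip
\noindent{\bf b)} {\rm [Inversion]} For positive $X_e$, start with $R_v=0$ at each vertex $v$, and repeatedly replace all the $R_v$ by
$$\frac{b_v-\sqrt{b_v^2-4a_vc_v}}{2a_v}.$$
Here the edges at $v$ have coordinates $X_1,X_2,X_3$ and other endpoints $w_1,w_2,w_3$, we put $U_j=X_j^2+R_{w_j}$, and
$$\aligned
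a_v&=X_1+X_2+X_3,\\
b_v&=4X_1X_2X_3+X_1(U_2+U_3)+X_2(U_1+U_3)+X_3(U_1+U_2),\\
c_v&=X_1U_2U_3+X_2U_1U_3+X_3U_1U_2.
\endaligned$$
The $R_v$ increase and converge geometrically. In terms of the limits, the lambda length of an edge $e$ with endpoints $v,w$ is
$$\lambda_e=\frac{4X_e}{\sqrt{(X_e^2+R_v+R_w)^2-4R_vR_w}}.$$
The solution for an even branching $B$ arises in the same way on reversing the sign of $\sqrt{b_v^2-4a_vc_v}$ for $v\in B$.

\smallskip
\noindent{\bf c)} {\rm [Conjugates]} If the $X_e$ are positive rationals, then the lambda lengths are totally real algebraic numbers. Each Galois conjugate of the Fuchsian representation is the holonomy of a hyperbolic metric on $F$ with cone angle $4\pi$ at the vertices of an even branching, and for a dense set of rational $X$ every even branching occurs. If the $X_e$ are positive integers, then the lambda lengths are units at all primes $p>2\sum_e X_e$.

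\smallskip
\noindent{\bf d)} {\rm [Galois group]} As functions of $X$, the $\lambda_e^2$ generate an extension of ${\mathbb C}(X)$ of degree $N(G)$, and $2^{k-3}\leq N(G)\leq 4^{k-2}$. They can be expressed by finitely many radicals if and only if $N(G)\leq 4$, and hence never when $k\geq 6$. For $k\geq 10$, the Galois group is the alternating or the symmetric group of degree $N(G)$.
\end{theorem}

Here are the three smallest ranks. The formulae in the first two examples can be checked by substitution, and we claim no novelty for them.

\begin{example}
For the once-punctured torus, $G$ has two vertices joined by three edges, and only the empty set is a branching. The solution is $\lambda_1^2=16/\bigl((X_1+X_2)(X_1+X_3)\bigr)$.
\end{example}

\begin{example}
For $F_0^4$ and $F_1^2$ there are four vertices, and a branching contains at most one of them. Thus $N(G)=1$, and the $\lambda_e^2$ are rational functions of $X$. If $G$ is the complete graph on four vertices, then
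$$\lambda_e^2=\frac{16\,\bigl(\sum_f X_f\bigr)^2}{\prod_\gamma\ \sum_{f\in\gamma}X_f},$$
where $\gamma$ runs over the four simple cycles through $e$.
\end{example}

\begin{example}
The complete bipartite graph $K_{3,3}$ underlies a spine of $F_2^1$. Its even branchings are the empty set and the fifteen pairs of vertices. The arithmetic problem therefore has degree sixteen and cannot be solved by radicals. A Fuchsian representation at a typical rational point of this cell has fifteen further conjugates, each the holonomy of a metric with two cone points.
\end{example}

We solve for the heights of the vertices of the Ford domain. Cutting the surface into triangles with one ideal vertex and adjusting their finite vertices is the method of Bowditch and Epstein \cite{BE}. What is new is to write the resulting equations in the factored form \eqref{factor} and to study all their complex solutions. In this form they are Bethe equations for the repulsive Bose gas \cite{LL} with reflections \cite{Gaudin}, where there is one particle for each vertex and a coupling constant $X_e$ for each edge.

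Two classical arguments for the Bose gas then carry over to graphs: the maximum principle which shows that rapidities are real (see \cite[Chapter I]{KBI}), and the convex action of Yang and Yang \cite{YY}. The action is also a relative of the circle pattern functionals of \cite{BS}, and the iteration in part b) is analogous to Thurston's algorithm for circle packings \cite{CS}. We compute the Galois group by collapsing edges, in the manner of Vakil's Schubert induction \cite{Vakil}. Unsolvability by radicals was known for the related problem of a cyclic pentagon with given sides \cite{Var}.

\section{Fatgraphs and branchings}

All fatgraphs are finite and connected, with every vertex of valence at least three. Loops and multiple edges are allowed. We write $V$ and $E$ for the sets of vertices and edges, so that $k=|E|-|V|+1$. A half-edge $h$ lies in an edge $e(h)$, whose other half is $\bar h$, and $h\in v$ means that $h$ is incident on the vertex $v$. For $A\subseteq V$, let $m(A)$ be the number of edges with at least one endpoint in $A$.

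A \emph{branching} on an arbitrary fatgraph $G$ is a function $d:V\to{\mathbb Z}_{\geq 0}$ such that
\begin{equation}\label{branching}
\sum_{v\in A}(d_v+1)<m(A)\quad\text{for every non-empty }A\subseteq V.
\end{equation}
It is \emph{even} if $|d|=\sum d_v$ is even, and $N(G)$ denotes the number of even branchings. Since $m(A)\geq \frac32|A|$, the zero function is a branching. If $G$ is trivalent, then $d_v\leq 1$ and $2m(A)=3|A|+|\partial A|$, so $d$ is the indicator function of a branching in the earlier sense.

\begin{lemma}\label{growth}
If $G$ is trivalent, then $2^{k-3}\leq N(G)\leq 4^{k-2}$.
\end{lemma}

\begin{proof}
There are $2k-2$ vertices, and taking $A=V$ shows that a branching contains fewer than half of them. So at most half of the $2^{2k-3}$ even subsets are branchings.

For the lower bound, choose a spanning tree. At most two half-edges at any vertex lie outside the tree, so the $k$ edges outside it form disjoint paths and cycles. We can thus assign to each of these edges one of its endpoints, injectively. Let $B$ consist of the $k-2$ unassigned vertices. A non-empty set $A$ spans at most $|A|-1+|A-B|$ edges, whence
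$$m(A)\geq 3|A|-(|A|-1+|A-B|)=|A|+|A\cap B|+1.$$
Hence $B$ and all of its subsets are branchings.
\end{proof}

Suppose that an edge $e$ joins a vertex $o$ to a trivalent vertex $w\neq o$. Collapsing $e$ gives a fatgraph $G'$, in which the merged vertex is again called $o$. We say that $G'$ is an \emph{elementary collapse} of $G$.

\begin{lemma}\label{half}
If $G'$ is an elementary collapse of $G$, then $N(G)<2N(G')$.
\end{lemma}

\begin{proof}
Given a branching $d$ on $G$, put $d'_o=d_o+d_w$ and keep the other values. If $A$ contains $o$, then each side of \eqref{branching} for $d'$ and $A$ is one less than the same side for $d$ and $A\cup\{w\}$. If $A$ does not contain $o$, then neither side changes. So $d'$ is a branching on $G'$ with the same parity. Since $d_w\in\{0,1\}$, the map $d\mapsto d'$ is at most two-to-one, and zero has only one preimage.
\end{proof}

\section{Coordinates}

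Each edge of a fatgraph spine is dual to an ideal arc in $F$. Its lambda length is $e^{\delta/2}$, where $\delta$ is the signed distance along the geodesic arc between the horocycles at its ends. We recall the following from \cite{Penner87}, in the normalization of \cite{PM}.

\begin{theorem}\label{penner}
For a trivalent spine $G$, the lambda lengths identify $\widetilde{\mathcal T}(F)$ with ${\mathbb R}_{>0}^E$. Any non-negative $X$ whose zero set is a forest arises through \eqref{simp} from unique positive lambda lengths. The points with a given zero set form the open cell of the fatgraph obtained by collapsing that forest.
\end{theorem}

Now let $G$ be any fatgraph, and let the $X_e$ lie in a field of characteristic other than two. Introduce an unknown $R_v$ for each vertex and an unknown $x_h$ for each half-edge. The \emph{height equations} are
\begin{align}
x_h+x_{\bar h}&=X_{e(h)},\tag{H1}\\
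x_h^2+R_v&=x_{\bar h}^2+R_w\qquad(h\in v,\ \bar h\in w),\tag{H2}\\
\sigma_{n-1}-R_v\sigma_{n-3}+R_v^2\sigma_{n-5}-\cdots&=0.\tag{H3}
\end{align}
In (H3), $v$ is a vertex of valence $n$, and the $\sigma_j$ are the elementary symmetric functions of the $x_h$ with $h\in v$. Unless stated otherwise, a \emph{solution} means a solution of this system. Write $\mu_{e(h)}$ for the common value in (H2).

If $r_v$ is either square root of $R_v$, then (H3) gives
\begin{equation}\label{bethe}
\prod_{h\in v}(x_h+ir_v)=\prod_{h\in v}(x_h-ir_v),
\end{equation}
and it is equivalent to \eqref{bethe} when $r_v\neq0$. Denote the common value in \eqref{bethe} by $-Q_v$, so that $Q_v=-\sigma_n+R_v\sigma_{n-2}-\cdots$ and $Q_v^2=\prod_{h\in v}\mu_{e(h)}$. If no $\mu_e$ vanishes, then
$$\varepsilon=\prod_vQ_v\Big/\prod_e\mu_e$$
equals $\pm1$. We call the solution \emph{even} if $\varepsilon=1$.

When $X_e\neq0$, equations (H1) and (H2) for $e$ say exactly that
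\begin{equation}\label{xh}
x_h=\frac{X_e^2+R_w-R_v}{2X_e}
\end{equation}
for both of its halves. This yields the factorization on which the paper rests:
\begin{equation}\label{factor}
2X_e\,(x_h\pm ir_v)=\bigl(X_e\pm i(r_v+r_w)\bigr)\bigl(X_e\pm i(r_v-r_w)\bigr).
\end{equation}

At a trivalent vertex, (H3) reads $R_v=\sigma_2$.

\begin{lemma}\label{vertex}
Given non-zero $\mu_1,\mu_2,\mu_3$, the tuples $(x_1,x_2,x_3,R)$ with $R=\sigma_2$ and $x_j^2+R=\mu_j$ correspond bijectively to the square roots $Q$ of $\mu_1\mu_2\mu_3$. The correspondence is given by $Q=R\sigma_1-\sigma_3$, with inverse $x_2+x_3=Q/\mu_1$ and cyclically.
\end{lemma}

\begin{proof}
This follows from the identities $x_1^2+\sigma_2=(x_1+x_2)(x_1+x_3)$ and $\sigma_1\sigma_2-\sigma_3=(x_1+x_2)(x_1+x_3)(x_2+x_3)$.
\end{proof}

\begin{lemma}\label{translate}
For trivalent $G$, there is a $2^k$-to-one map from the solutions of \eqref{simp} in non-zero complex numbers onto the even complex solutions of the height equations. Under this map, $\mu_e=4/\lambda_e^2$, and $Q_v=8/(\lambda_a\lambda_b\lambda_e)$ at a vertex with edges $a,b,e$. Each $R_v$ is a rational function of the $\mu_e$.
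\end{lemma}

\begin{proof}
Let $x_h$ and $x_{\bar h}$ be the two terms in \eqref{simp}, and put $R_v=\sigma_2$, which is a rational function of the squared lambda lengths. At a vertex with edges $a,b,e$, the halves of $a$ and $b$ contribute numbers with sum $2\lambda_e/(\lambda_a\lambda_b)$. The identities in the previous proof now give (H2) and the stated values of $\mu_e$ and $Q_v$. Since $3|V|=2|E|$, we get $\varepsilon=1$.

Conversely, take an even solution and choose square roots $\lambda_e$ of $4/\mu_e$. Then $Q_v=\pm8/(\lambda_a\lambda_b\lambda_e)$, with an even number of minus signs. By Lemma~\ref{vertex}, $\lambda$ maps to the given solution exactly when there are no minus signs. Reversing the signs of $\lambda$ on a set of edges changes the signs at the vertices of its boundary modulo two. The boundary map has image the even subsets of $V$ and kernel of order $2^k$.
\end{proof}

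\begin{lemma}\label{expand}
Let $G'$ be the elementary collapse of $G$ along $e$, and let $h,a,b$ be the half-edges at $w$, with $e(h)=e$. Take a solution for $G'$ in which $R_o$, $x_a+x_b$ and all $\mu_f$ are non-zero. Then
$$R_w=R_o,\qquad x_h=-x_{\bar h}=\frac{R_o-x_ax_b}{x_a+x_b}$$
extends it to a solution for $G$ with $X_e=0$, with $\mu_e\neq 0$, and with the same $\varepsilon$.
\end{lemma}

\begin{proof}
The equations at $e$ and at $w$ hold by construction. Moreover
$$(x_a\pm ir_o)(x_b\pm ir_o)=(x_a+x_b)(x_{\bar h}\pm ir_o).$$
Hence $\mu_e\neq0$, equation \eqref{bethe} persists at $o$, and $Q_o$ is divided by $x_a+x_b$. Since $Q_w=(x_a+x_b)\mu_e$, the sign $\varepsilon$ is unchanged.
\end{proof}

\section{Heights}\label{heights}

In this section $G$ is any fatgraph spine of $F$. The $X_e$ are positive real numbers except where a zero value is explicitly allowed.

\begin{proposition}\label{real}
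In every complex solution, all $x_h$ are real and all $R_v$ are positive.
\end{proposition}

\begin{proof}
Choose the square roots with ${\rm Im}\,r_v\geq0$. Let $v$ be a vertex at which ${\rm Im}\,r_v$ is greatest, and suppose that this value is positive. For every vertex $w$ we then have ${\rm Im}(r_v+r_w)>0$ and ${\rm Im}(r_v-r_w)\geq0$. If $X>0$ and ${\rm Im}\,y\geq 0$, then $X-iy\neq0$ and $|X+iy|\leq|X-iy|$, with strict inequality when ${\rm Im}\,y>0$. By \eqref{factor}, it follows that $|x_h+ir_v|<|x_h-ir_v|$ for every $h\in v$. This contradicts \eqref{bethe}.

So all $r_v$ are real, all $R_v\geq0$, and all $x_h$ are real by \eqref{xh}. If $R_v=0$, then \eqref{xh} makes $x_h$ positive for every $h\in v$, whereas (H3) requires $\sigma_{n-1}=0$.
\end{proof}

We now take $r_v>0$ and call it the \emph{height} of $v$. Let $\theta_h\in(0,\pi)$ be the argument of $x_h+ir_v$. By \eqref{factor}, $\theta_h=\theta_{X_e}(r_v,r_w)$, where
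$$\theta_X(r,t)=\arctan\frac{r+t}{X}+\arctan\frac{r-t}{X}.$$
This function is odd and strictly increasing in $r$, with limit $\pi$ as $r\to\infty$. Its differential is
\begin{equation}\label{diff}
\alpha\,(dr+dt)+\beta\,(dr-dt),\quad
\alpha=\frac{X}{X^2+(r+t)^2},\quad\beta=\frac{X}{X^2+(r-t)^2}.
\end{equation}
Equation \eqref{bethe} says that there are integers $d_v\geq0$ with
\begin{equation}\label{angles}
\sum_{h\in v}\theta_h=\pi(d_v+1).
\end{equation}
Conversely, any positive heights satisfying \eqref{angles} give a solution through \eqref{xh}. The sign of $Q_v$ is $(-1)^{d_v}$, so $\varepsilon=(-1)^{|d|}$.

\begin{proposition}\label{count}
The assignment of $d$ to a solution is a bijection from the set of complex solutions onto the set of branchings on $G$.
\end{proposition}

\begin{proof}
Sum \eqref{angles} over $v\in A$. An edge with both ends in $A$ contributes $2\arctan((r_v+r_w)/X_e)<\pi$, and an edge of $\partial A$ contributes a single angle $\theta_h<\pi$. So $d$ is a branching.

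Conversely, fix a branching $d$. Put $\phi_e(y)=\int_0^y\arctan(t/X_e)\,dt$ and define on ${\mathbb R}^V$ the function
$$S(r)=\sum_{e=vw}\bigl(\phi_e(r_v+r_w)+\phi_e(r_v-r_w)\bigr)-\pi\sum_v(d_v+1)r_v .$$
It is strictly convex, and its critical point equations are \eqref{angles}. Since $\theta_X(r,t)$ has the sign of $r$, a critical point has positive coordinates. It remains to show that $S$ attains a minimum.

Let $\|r\|=\max|r_v|$ and $A_t=\{v:|r_v|>t\}$. We have $\phi_e(y)=\frac\pi2|y|-O(\log(2+|y|))$ and $|r_v+r_w|+|r_v-r_w|=2\max(|r_v|,|r_w|)$. Up to an error $O(\log(2+\|r\|))$, therefore, $S(r)/\pi$ is at least
$$\sum_{e=vw}\max(|r_v|,|r_w|)-\sum_v(d_v+1)|r_v|
=\int_0^{\|r\|}\Bigl(m(A_t)-\sum_{v\in A_t}(d_v+1)\Bigr)dt .$$
The integrand is at least one by \eqref{branching}, so $S(r)\to\infty$ as $\|r\|\to\infty$.
\end{proof}

\begin{lemma}\label{fuchsian}
The point of the cell of $G$ with simplicial coordinates $X$ has lambda lengths $2/\sqrt{\mu_e}$, computed from the solution with $d=0$.
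\end{lemma}

\begin{proof}
Let $a,b$ be consecutive half-edges at a vertex of valence at least four. Then $\theta_a+\theta_b<\pi$, so $x_a+x_b>0$ and Lemma~\ref{expand} applies. The new angles are $\theta_{\bar h}=\theta_a+\theta_b$ and $\theta_h=\pi-\theta_{\bar h}$, so the angle sum is still $\pi$ at every vertex. Repeating this, we reach a solution on a trivalent fatgraph with all $Q_v>0$ and with $X=0$ on the forest of new edges. By the proof of Lemma~\ref{translate}, the positive numbers $2/\sqrt{\mu_e}$ solve \eqref{simp}. Now apply Theorem~\ref{penner}.
\end{proof}

To compute the heights, fix a branching $d$. For $t\in{\mathbb R}_{\geq0}^V$, let $T(t)_v$ be the unique $\rho>0$ with
\begin{equation}\label{update}
\sum_{h\in v}\theta_{X_{e(h)}}(\rho,t_{w(h)})=\pi(d_v+1),
\end{equation}
where $w(h)$ is the vertex of $\bar h$. It exists because $d_v+1$ is less than the valence of $v$.

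\begin{proposition}\label{iterate}
The iterates $T^n(0)$ increase and converge geometrically to the heights $r$ of the solution with branching $d$.
\end{proposition}

\begin{proof}
We have $T(r)=r$. In \eqref{diff}, $0<\alpha\leq\beta$ for non-negative arguments. Differentiating \eqref{update} shows that the Jacobian matrix of $T$ has non-negative entries, with row sums $\sum(\beta-\alpha)/\sum(\beta+\alpha)<1$. Hence $T$ preserves the coordinatewise order, maps the compact box $\prod_v[0,r_v]$ to itself, and is a contraction of this box in the maximum norm.
\end{proof}

We next attach a surface to each solution.

\begin{proposition}\label{surface}
The solution with branching $d$ determines a complete hyperbolic cone metric on $F$, with cusps at the punctures and cone angle $2\pi(d_v+1)$ at each vertex $v$. The holonomy of any loop is given by a word, depending only on $G$ and the loop, in the transformations $z\mapsto-\mu_e/z$ and $z\mapsto z+x_h$. If $G$ is trivalent and $d=0$, this is the hyperbolic structure with simplicial coordinates $X$.
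\end{proposition}

\begin{proof}
For each half-edge $h\in v$, with $\bar h\in w$ and $e=e(h)$, consider the region
$$\Delta_h=\{z:\ {\rm Im}\,z>0,\ \ -x_h\leq{\rm Re}\,z\leq x_{\bar h},\ \ |z|^2\geq\mu_e\}$$
of width $X_e$. By (H2), it is a hyperbolic triangle with vertices $\infty$, $-x_h+ir_v$ and $x_{\bar h}+ir_w$, and its angles there are $0$, $\theta_h$ and $\theta_{\bar h}$.

Glue the finite side of $\Delta_h$ to that of $\Delta_{\bar h}$ by $z\mapsto-\mu_e/z$. If $h'$ follows $\bar h$ in the cyclic order at $w$, glue the right side of $\Delta_h$ to the left side of $\Delta_{h'}$ by $z\mapsto z-x_{\bar h}-x_{h'}$. The finite sides form a copy of $G$, and the triangles along each boundary cycle of $G$ form a cusped disk, so the result is $F$. Each $\theta_h$ with $h\in v$ occurs twice around $v$, which gives the cone angle. The holonomy around $v$ is thus trivial, and we obtain a representation of $\pi_1(F)$ by words in the gluing maps.

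If $d=0$, the metric is smooth. Decorate it by the horocycles ${\rm Im}\,z=2$. The arc dual to $e$ develops to the geodesic from $\infty$ to $0$, and the horocycle at $0$ has Euclidean diameter $\mu_e/2$. So its lambda length is $2/\sqrt{\mu_e}$, as in Lemma~\ref{fuchsian}.
\end{proof}

If the $X_e$ are rational, then the finitely many solutions are algebraic. A non-archimedean version of the maximum principle controls their denominators.

\begin{proposition}\label{units}
Suppose that the $X_e$ are positive integers with sum $L$, and let $p>2L$ be prime. In every solution and at every place above $p$, the $R_v$ and $x_h$ are integral and the $\mu_e$ are units.
\end{proposition}

\begin{proof}
Let $|\cdot|$ be an absolute value on $\overline{\mathbb Q}$ above $p$. The integers from $1$ to $2L$ are units. Suppose that $M=\max|r_v|>1$. Choose $t$ with $|t|=M$, and let $\rho_v$ be the residue class of $r_v/t$. Since \eqref{bethe} and \eqref{factor} hold for any choice of square roots, we may change the signs of the $r_v$ so that $\rho_v=-\rho_w$ only when both vanish.

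Fix a non-zero value $\rho$ taken by the $\rho_v$, and let $A=\{v:\rho_v=\rho\}$. Put $\psi_e(y)=(X_e+iy)/(X_e-iy)$, so that $\psi_e(-y)=\psi_e(y)^{-1}$. Multiplying the equations \eqref{bethe} for $v\in A$ and using \eqref{factor} gives
$$\prod_{e=vw\subseteq A}\psi_e(r_v+r_w)^2\prod_{e=vw\in\partial A}\psi_e(r_v+r_w)\,\psi_e(r_v-r_w)=1,$$
where $v\in A$ in the second product. There is an even number of factors, and every argument $y$ has $|y|=M$. For such $y$, the difference between $-\psi_e(y)$ and $1-2iX_e/y$ has absolute value at most $M^{-2}$. Hence the sum of $X_e/y$ over all factors has absolute value at most $M^{-2}$. Multiply this sum by $t$, pass to the residue field, and multiply by $\rho$, to find
$$\sum_{e\subseteq A}X_e+\sum_{e=vw\in\partial A}2X_e\,\frac{\rho^2}{\rho^2-\rho_w^2}=0.$$
Now add these equations over all non-zero $\rho$. An edge inside one of the sets $A$ contributes $X_e$. Any other edge which meets one of them contributes $2X_e$ in total, because $\rho^2/(\rho^2-\rho'^2)+\rho'^2/(\rho'^2-\rho^2)=1$. So $p$ divides an integer between $1$ and $2L$, which is impossible. The $r_v$ are therefore integral, and so are the $x_h$ by \eqref{xh}.

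Work now in the residue field, and suppose that $\mu_{e(h)}=0$ for some $h\in v$. We claim that another half-edge $h'\in v$ has $x_{h'}=-x_h$. If $r_v\neq0$, then $h$ gives a vanishing factor on just one side of \eqref{bethe}, and a vanishing factor on the other side provides $h'$. If $r_v=0$, then $x_h=0$, and (H3) says that the product of the other $x_{h'}$ vanishes. In both cases $\mu_{e(h')}=0$.

Crossing the edge $e(h')$ and repeating, we obtain half-edges $h_1,h_2,\ldots$ with
$$x_{h_{j+1}}=-x_{\bar h_j}=x_{h_j}-X_{e(h_j)}.$$
At the first repetition in this sequence, we find that a sum of $X_{e(h_j)}$ over distinct half-edges vanishes modulo $p$. This sum again lies between $1$ and $2L$, a contradiction.
\end{proof}

Finally, we record that solutions are non-degenerate, even on a wall of the cell.

\begin{lemma}\label{nondeg}
Suppose that $X$ is positive, except that it may vanish on one edge which is not a loop. At any real solution with all $R_v>0$, the Jacobian matrix of the height equations with respect to $(x,R)$ is invertible.
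\end{lemma}

\begin{proof}
The matrix is square. Use the coordinates $r_v,\theta_h$, and let $(\dot r,\dot\theta)$ lie in its kernel. The linearization of (H3) is $\sum_{h\in v}\dot\theta_h=0$. On an edge with $X_e>0$, the variations $\dot\theta_h$ are given by \eqref{diff}. On an edge with $X_e=0$, we have $r_v=r_w$, and the linearizations of (H1) and (H2) give $\dot r_v=\dot r_w$ and $\dot\theta_h+\dot\theta_{\bar h}=0$. Thus
$$0=\sum_v\dot r_v\sum_{h\in v}\dot\theta_h=\sum_{X_e>0}\bigl(\alpha_e(\dot r_v+\dot r_w)^2+\beta_e(\dot r_v-\dot r_w)^2\bigr).$$
It follows that $\dot r=0$. Then $\dot\theta_h=0$ on all edges with $X_e>0$, and on the remaining edge by the vertex equations.
\end{proof}

\section{Galois groups}

Now regard the $X_e$ as indeterminates, and call a solution over an algebraic closure of ${\mathbb C}(X)$ \emph{generic}. Consider the set of $X\in{\mathbb C}^E$ for which the solutions are as numerous as the branchings, all have $R_v\mu_e\neq0$ for every $v$ and $e$, and include exactly $N(G)$ even ones. This set is constructible, and it contains the positive orthant by $\S$\ref{heights}. So the generic solutions have the same properties. Let $\Gamma(G)$ be the group of permutations of the $N(G)$ generic even solutions induced by automorphisms over ${\mathbb C}(X)$.

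Say that $G$ is \emph{almost trivalent} if all vertices other than a chosen vertex $o$ are trivalent. It is a \emph{rose} if $o$ is the only vertex.

\begin{lemma}\label{transitive}
If $G$ is almost trivalent, then $\Gamma(G)$ is transitive. Moreover, a complex polynomial in $(x,R)$ which is non-zero at some even solution with positive $X$ is non-zero at every generic even solution.
\end{lemma}

\begin{proof}
Let $Y$ be the variety of tuples $(x,R,r)$ which satisfy (H2) and (H3), with $R_o=r^2\neq0$, with all $\mu_e\neq0$, and with $x_h=x_{\bar h}$ on each loop at $o$. Equation (H1) defines a map $X:Y\to{\mathbb C}^E$. After a choice of $r$, both the generic solutions and those with positive $X$ are points of $Y$. We show that the locus $Y^+$ where $\varepsilon=1$ is irreducible of dimension $|E|$. Every generic even solution is then a generic point of $Y^+$, and both assertions follow.

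For $h\in o$ and $e=e(h)$, put $z_e=(x_h+ir)/(x_h-ir)$. Then $z_e\neq0,1$, and
$$x_h=ir\,\frac{z_e+1}{z_e-1},\qquad \mu_e=-\frac{4r^2z_e}{(z_e-1)^2}.$$
Equation (H3) at $o$ becomes $\prod_{h\in o}z_{e(h)}=1$. For a rose, $\varepsilon=-\prod_ez_e$, so $Y^+$ is an open subset of a coset of a connected torus of dimension $|E|$.

Otherwise, some edge at $o$ is not a loop. Take as coordinates $r$, the $z_e$ for edges at $o$, and the $\mu_e$ for the other edges. The equation $\prod_{h\in o}z_{e(h)}=1$ has an exponent equal to one, so it defines a connected torus ${\mathbb T}$ of dimension $|E|$. By Lemma~\ref{vertex}, $Y$ is the unramified cover of the open set $\{z_e\neq1\}\subseteq{\mathbb T}$ obtained by adjoining, for each $v\neq o$, a square root $Q_v$ of $f_v=\prod_{h\in v}\mu_{e(h)}$.

Work modulo squares in the function field of ${\mathbb T}$. For $A\subseteq V-\{o\}$, the product $\prod_{v\in A}f_v$ equals $\prod_{e\in\partial A}\mu_e$, and $\mu_e$ equals $z_e$ for edges at $o$. A character of ${\mathbb T}$ is a square exactly when it is divisible by two in the character lattice. Hence our product is a square exactly when $\partial A$ is empty or equals $\partial\{o\}$. As $G$ is connected, this means that $A$ is empty or equals $V-\{o\}$.

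By Kummer theory, $Y$ therefore has two irreducible components. The function $\varepsilon$ is constant on each, and reversing the sign of one $Q_v$ reverses $\varepsilon$. So $Y^+$ is one of the two.
\end{proof}

\begin{lemma}\label{rose}
If $G$ is a rose with $k$ loops, then $\Gamma(G)$ is the symmetric group of degree $\lfloor k/2\rfloor$.
\end{lemma}

\begin{proof}
Here $x_h=X_{e(h)}/2$. With $\tau=2ir$, the condition $\prod z_e=-1$ says that the even part of the polynomial $f(\tau)=\prod_e(\tau+X_e)$ vanishes. Over the field generated by the coefficients of $f$, this even part is a general polynomial of degree $\lfloor k/2\rfloor$ in $\tau^2=-4R_o$, so its Galois group is symmetric. Since ${\mathbb C}(X)$ is a Galois extension of that field, $\Gamma(G)$ is a normal subgroup of the symmetric group.

It suffices to find a transposition in $\Gamma(G)$ when $k\geq4$. Choose a monic $f$ of degree $k$ with $f(0)\neq0$ whose even part, as a polynomial in $\tau^2$, has full degree, one double root, and otherwise simple roots. After adding a general multiple of $\tau$, we may assume that $f$ itself has simple roots. Its coefficients are then local coordinates on $X$-space, and a small loop interchanges just the two colliding roots.
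\end{proof}

\begin{lemma}\label{lift}
Let $G$ be almost trivalent, and let $G'$ be its elementary collapse along an edge $e$ at $o$. There is a set $D$ of generic even solutions for $G$, in bijection with those for $G'$, such that every element of $\Gamma(G')$ is induced on $D$ by an element of $\Gamma(G)$ which preserves $D$.
\end{lemma}

\begin{proof}
Take the solution for $G'$ with $d=0$ at some positive $X$. It has $x_a+x_b>0$, and its extension to $G$ by Lemma~\ref{expand} is non-degenerate by Lemma~\ref{nondeg}. By the second assertion of Lemma~\ref{transitive}, every generic even solution for $G'$ likewise extends to a non-degenerate even solution for $G$ with $X_e=0$.

Let $\Omega$ be an algebraic closure of $K={\mathbb C}(X_f:f\neq e)$. By Hensel's lemma, each of these extensions is the constant term of a unique solution in $\Omega[[X_e]]$, which is again even. Let $D$ be the set of these power series solutions. They are generic solutions for $G$, since all solutions in any extension field of ${\mathbb C}(X)$ are algebraic over it. An automorphism of $\Omega$ over $K$ acts on the coefficients of power series and fixes ${\mathbb C}(X)$. By uniqueness, it permutes $D$ as it permutes the solutions for $G'$. Extending it to an algebraic closure of $\Omega((X_e))$ gives the required element of $\Gamma(G)$.
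\end{proof}

The last ingredient is a standard fact about permutation groups.

\begin{lemma}\label{group}
Let $\Gamma$ be a transitive group of degree $a+b$, where $a>b$ and $(a,b)\neq(4,3)$. Suppose that there is a subset $D$ of size $a$ such that every even permutation of $D$ is induced by an element of $\Gamma$. Then $\Gamma$ contains the alternating group.
\end{lemma}

\begin{proof}
If $a\leq2$, then the degree is at most three and transitivity suffices. Let $a\geq3$, and let $H\subseteq\Gamma$ consist of the elements which preserve $D$ and act evenly on it. The elements of $H$ fixing the complement of $D$ pointwise form a normal subgroup of ${\rm Alt}(D)$, and the quotient is a subquotient of $S_b$. For $a\geq5$, the group ${\rm Alt}(D)$ is simple of order greater than $b!$. For $a=3,4$, its non-trivial quotients have order divisible by three, while $b\leq2$. So the quotient is trivial, and ${\rm Alt}(D)\subseteq\Gamma$.

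The translates of $D$ cover the whole set, and each meets $D$ because $a>b$. The alternating groups of two overlapping sets of size at least three generate the alternating group of their union, and the lemma follows.
\end{proof}

\section{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{main}]
For part a), Propositions~\ref{real} and~\ref{count} show that the even solutions of the height equations correspond to the even branchings, and that each has $\mu_e=x_h^2+R_v>0$. By Lemma~\ref{translate}, there are $2^kN(G)$ solutions of \eqref{simp}, and they are real since $\lambda_e^2=4/\mu_e$. The $\mu_e$ determine the $R_v$ and hence the $x_h$, so distinct branchings give distinct vectors $(|\lambda_e|)$. Lemma~\ref{fuchsian} identifies the positive solution.

For part b), apply Proposition~\ref{iterate} with $R_w=t_w^2$. By \eqref{factor}, the terms of \eqref{update} are the arguments of the numbers $x_j+i\rho$, where $x_j=(U_j-\rho^2)/(2X_j)$. So \eqref{update} implies $x_1x_2+x_1x_3+x_2x_3=\rho^2$. Multiplied by $4X_1X_2X_3$, this becomes
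$$a_v\rho^4-b_v\rho^2+c_v=0 .$$
The values $d_v=0$ and $d_v=1$ give two distinct positive roots $\rho^2$ of this quadratic. The first is the smaller, because the left side of \eqref{update} increases with $\rho$. Finally, \eqref{xh} gives $4X_e^2\mu_e=(X_e^2+R_v+R_w)^2-4R_vR_w$, which is the formula for $\lambda_e$.

For part d), the $\lambda_e^2$ generate the same field over ${\mathbb C}(X)$ as the coordinates of a generic even solution, by Lemma~\ref{translate} and \eqref{xh}. Its degree is $N(G)$ by Lemma~\ref{transitive}, and the bounds are Lemma~\ref{growth}.

Choose a vertex $o$, and collapse edges at $o$ one at a time until a rose remains. All the intermediate fatgraphs are almost trivalent. We go back along this sequence, starting from Lemma~\ref{rose}. At each step the number of even solutions passes from some $a$ to $a+b$, where $0\leq b<a$ by Lemmas~\ref{lift} and~\ref{half}. By Lemmas~\ref{transitive}, \ref{lift} and~\ref{group}, the group continues to contain the alternating group unless $(a,b)=(4,3)$. If $k\geq10$, then $a\geq5$ from the start, so $\Gamma(G)$ contains the alternating group.

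Suppose only that $N(G)\geq5$. If the exceptional step never occurs, then $\Gamma(G)$ contains the alternating group and is not solvable. If it occurs, it produces a transitive group of degree seven with $A_4$ as a subquotient. This group is not solvable, since by a theorem of Galois a solvable transitive group of degree seven has order dividing $42$. It is a subquotient of $\Gamma(G)$ by Lemma~\ref{lift}, so again $\Gamma(G)$ is not solvable. Every permutation group of degree at most four is solvable, and part d) follows.

For part c), let $X$ be rational. The absolute Galois group of ${\mathbb Q}$ permutes the finitely many solutions of \eqref{simp}, all of which are real, so the lambda lengths are totally real. It also permutes the even solutions of the height equations. By Proposition~\ref{surface}, it carries the holonomy for $d=0$ to the holonomy for another even branching, and the corresponding metric has cone angle $4\pi$ at the vertices of that branching. The generic even solutions form a single orbit over ${\mathbb Q}(X)$ by Lemma~\ref{transitive}. Hilbert's irreducibility theorem therefore gives a dense set of rational $X$ at which the even solutions form a single orbit over ${\mathbb Q}$. The assertion on units is Proposition~\ref{units}.
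\end{proof}

\section{Closing remarks}

Branchings of both parities have a meaning in terms of lambda lengths. Kashaev \cite{Kashaev} describes non-Fuchsian representations in $PSL_2({\mathbb R})$ by positive numbers on the edges of a trivalent fatgraph together with signs on its vertices. Multiply each of the two terms in \eqref{simp} by the sign of its vertex. By Lemma~\ref{vertex} and Proposition~\ref{count}, the locus where all the resulting $X_e$ are positive is non-empty exactly when the negative vertices form a branching. In that case the $X_e$ identify the locus with the positive orthant, so Penner's parametrization of a cell extends to these representations.

Two points about the Galois group are not settled here. We have not distinguished the alternating group from the symmetric group, and the hypothesis $k\geq10$ serves only to avoid the exceptional case of Lemma~\ref{group}.

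In the conformal version of the cell decomposition, the points with rational coordinates give exactly the curves defined over $\overline{\mathbb Q}$ \cite{MulasePenkava}, and the Galois group acts on the corresponding dessins d'enfants. Theorem~\ref{main}c) is a hyperbolic counterpart. The Galois group now fixes the weighted fatgraph and moves the branching, it acts through the maximal totally real field, and Proposition~\ref{units} plays the part of Beckmann's bound on the primes of bad reduction \cite{Beckmann}. We do not know whether the analogue of Belyi's theorem holds, that is, whether the lambda lengths at all rational points, for all surfaces, generate together with their conjugates the field of all totally real numbers.

\end{document}
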